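\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\allowdisplaybreaks

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\J}{\mathcal J}
\newcommand{\G}{\widehat{\mathcal G}(\mathcal J)}
\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\CH}{\mathcal H}
\newcommand{\CK}{\mathcal K}
\newcommand{\U}{\mathcal U}
\newcommand{\g}{\mathfrak g}
\newcommand{\fT}{\mathfrak T}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\Cg}{\mathcal C_{\mathfrak g}}
\newcommand{\hCg}{\widehat{\mathcal C_{\mathfrak g}}}
\newcommand{\Vl}{V_{\hCg}(\ell,0)}
\newcommand{\Jl}{J_{\hCg}(\ell,0)}
\newcommand{\Ll}{L_{\hCg}(\ell,0)}
\newcommand{\mk}{\mathbf k}
\newcommand{\vac}{\mathbf 1}
\newcommand{\ot}{\otimes}
\newcommand{\ii}{\mathrm i}
\newcommand{\av}{\alpha^{\vee}}
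\newcommand{\trip}{(\boldsymbol\lambda,\boldsymbol\mu,\boldsymbol c)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prpt}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\title[The baby TKK algebra and spectral flow]
{The baby TKK algebra, spectral flow\\ and twisted modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{17B67, 17B69}
\keywords{TKK algebra, vertex algebra, twisted module, spectral flow}

\begin{document}

\begin{abstract}
Chen, Ding and Wang identified the restricted modules of level $\ell$ for the
baby TKK algebra $\G$ with the $\sigma$-twisted modules for a toroidal vertex
algebra $\Vl$ of type $C_2$. Their proof rests on an explicit Lie isomorphism
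whose defining relations are checked case by case. We replace that check by two
identities. The first, for commutators of Kronecker products, realizes $\G$ as a
central extension of an algebra of $4\times4$ matrices. The second says that a
spectral flow turns $\sigma$ into conjugation by a constant matrix. We then
recover their description of the integrable modules, and their classification
of the irreducible $\frac12\N$-graded $\sigma$-twisted modules for the quotient
$\Ll$.
\end{abstract}
\maketitle

\section{Introduction}

The root systems of extended affine Lie algebras of type $A_1$ are described by
semilattices \cite{AABGP}. Each semilattice gives a Jordan algebra, the
Tits--Kantor--Koecher construction \cite{J} turns it into a perfect Lie algebra,
and the universal central extension of the latter is called a TKK algebra.
The first example in which the semilattice is not a lattice occurs in rank two.
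It is the baby TKK algebra $\G$ of Tan \cite{T}.

For affine Lie algebras, restricted modules are the same as modules or twisted
modules for affine vertex algebras \cite{FZ,Li,LL}. Chen, Ding and Wang
\cite{CDW} found the corresponding statement for $\G$. They start from a Lie
conformal algebra $\Cg$ attached to the $2$-toroidal Lie algebra \cite{MRY} of
type $C_2$, and from an involution $\sigma$ of $\Cg$. Their first main theorem
identifies the restricted $\G$-modules of level $\ell\in\C$ with the
$\sigma$-twisted modules for the vertex algebra $\Vl$. The substance of its proof
is an isomorphism $\varphi:\G\to\hCg[\sigma]$. Both $\sigma$ and $\varphi$ are
given by tables, and $\varphi$ is tested against a list of relations, with cases
and subcases according to the parities of the indices.

The aim of this paper is a shorter proof of that theorem, with the same $\sigma$
and the same $\varphi$ (Theorem \ref{thm:main1}). We show that
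\[
\sigma=\theta^{-1}\omega\,\theta,\qquad \varphi=\theta^{-1}\psi .
\]
Here $\omega$ is conjugation by a constant matrix, $\theta$ is a spectral flow
in the second loop variable, and $\psi$ sends $A\ot a\in\fsl_2\ot\J$ to the
Kronecker product of two $2\times2$ matrices. Each of these maps preserves
brackets by a short matrix identity. The tables of \cite{CDW} come out as the
values of the two composites, and no bracket of table entries has to be checked.

For $\ell\in\N$, the second main theorem of \cite{CDW} says that the integrable
modules are those which factor through a quotient $\Ll$ of $\Vl$. It leads to a
classification of the irreducible $\frac12\N$-graded $\sigma$-twisted
$\Ll$-modules. We prove both results (Theorems \ref{thm:main2} and
\ref{thm:main3}). Here we follow \cite{CDW} in reducing to affine and loop
algebras of $\fsl_2$. The one substantial change is that two commutator formulas
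now show that $\Ll$ is a vertex algebra.

The closest earlier work besides \cite{CDW} is that of Billig and Lau
\cite[Theorem 6.1]{BL}, who realized extended affine Lie algebras of Clifford
type as twisted toroidal algebras. Our Proposition \ref{prop:psi} is a matrix
version of their realization for $\G$, based on the classical embedding of the
Jordan algebra of a quadratic form in its Clifford algebra \cite{J}. That
realization involves two automorphisms, and it was set aside in \cite{CDW} as not
yielding the correspondence with twisted modules. However, an inner twist can be
removed by spectral flow, as is well known for affine algebras
\cite[Chapter 8]{K}. Our observation is that removing one of the two twists in
this way produces exactly $\sigma$ and $\varphi$.

We use \cite{CDW} only for definitions and statements. Apart from textbook facts
and the foundations of Lie conformal algebras \cite{P}, we quote three general
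results, none of which concerns TKK or toroidal algebras. They are stated as
Theorem \ref{thm:Li} and Propositions \ref{prop:aff} and \ref{prop:CP}.

Section 2 gives the matrix realization of $\G$, and Section 3 collects what we
need about twisted modules. The correspondence for restricted modules is proved
in Section 4. Section 5 treats integrable modules and the classification.

Throughout, the ground field is $\C$, $\N=\{0,1,2,\dots\}$, $\ii=\sqrt{-1}$, and
the $E_{jk}$ are the $4\times4$ matrix units.

\section{The baby TKK algebra as a matrix algebra}

This section recalls the definition of $\G$ and embeds it in a toroidal Lie
algebra.

Let $e_1,e_2$ be the standard basis of $\Z^2$. Put $S_0=2\Z^2$,
$S_j=e_j+2\Z^2$ for $j=1,2$, $S=S_0\cup S_1\cup S_2$ and
$S^\perp=\Z^2\setminus S$. The Jordan algebra $\J$ has basis $x^\rho$
($\rho\in S$). The product $x^\rho\cdot x^\tau$ is $x^{\rho+\tau}$ if
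$\rho+\tau\in S$, and is $0$ otherwise. Let $\langle\J,\J\rangle$ be the space
spanned by bilinear symbols $\langle a,b\rangle$ ($a,b\in\J$), subject to
\begin{equation}\label{eq:cyc}
\langle a,b\rangle+\langle b,a\rangle=0,\qquad
\langle a\cdot b,c\rangle+\langle b\cdot c,a\rangle+\langle c\cdot a,b\rangle=0 .
\end{equation}
Write $L_a$ for multiplication by $a$. The baby TKK algebra \cite{T} is the Lie
algebra $\G=(\fsl_2\ot\J)\oplus\langle\J,\J\rangle$ with
\begin{align}
[A\ot a,B\ot b]&=[A,B]\ot a\cdot b+2\tr(AB)\langle a,b\rangle,\label{eq:br1}\\
[\langle a,b\rangle,A\ot c]&=A\ot[L_a,L_b]c,\label{eq:br2}\\
[\langle a,b\rangle,\langle c,c'\rangle]
&=\langle[L_a,L_b]c,c'\rangle+\langle c,[L_a,L_b]c'\rangle .\notag
\end{align}
It is $\Z^2$-graded by the exponents of $x$. We also give it the $\Z$-grading in
which the component $\G_{(m,n)}$ has degree $-m$.

Let $x_+,x_-,\av$ be the standard basis of $\fsl_2$. For $\rho\in S$ and
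$A\in\fsl_2$, write $A(\rho)=A\ot x^\rho$. For $\rho\in S^\perp$, put
$x_\pm(\rho)=0$ and $\av(\rho)=2\langle x^{e_1},x^{\rho-e_1}\rangle$. Put
$C_j(\rho)=\langle x^{e_j},x^{\rho-e_j}\rangle$ for $\rho\in S_0$, and
$C_j(\rho)=0$ for $\rho\notin S_0$. We abbreviate $C_j(0,0)$ to $C_j$.
The next lemma is known from \cite{T}, and we include its short proof.

\begin{lem}\label{lem:span}
The component $\langle\J,\J\rangle_\rho$ is zero for $\rho\in S_1\cup S_2$, and
is spanned by $\av(\rho)$ for $\rho\in S^\perp$. For $\rho\in S_0$ and
$\tau\in S$,
\begin{equation}\label{eq:centre}
\langle x^\tau,x^{\rho-\tau}\rangle=\tau_1C_1(\rho)+\tau_2C_2(\rho),\qquad
\rho_1C_1(\rho)+\rho_2C_2(\rho)=0 .
\end{equation}
\end{lem}

\begin{proof}
The component is spanned by the elements
$f(\tau)=\langle x^\tau,x^{\rho-\tau}\rangle$ with $\tau,\rho-\tau\in S$, and
$f(\rho-\tau)=-f(\tau)$. We apply the second relation of \eqref{eq:cyc} to three
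triples $(a,b,c)$.

For $\rho\in S_1$ we may assume $\tau\in S_0$. The triple
$(x^{e_2},x^{\tau-e_2},x^{\rho-\tau})$ gives $f(\tau)=0$. The case $\rho\in S_2$
is symmetric. For $\rho\in S^\perp$ we may assume $\tau\in S_1$, and the triple
$(x^{\tau-e_1},x^{e_1},x^{\rho-\tau})$ gives $f(\tau)=f(e_1)$. For $\rho\in S_0$,
the triple $(x^\tau,x^{\tau'},x^{\rho-\tau-\tau'})$ gives
$f(\tau+\tau')=f(\tau)+f(\tau')$ whenever $\tau,\tau',\tau+\tau'\in S$. Both
coordinate axes lie in $S$, so $f(\tau)=\tau_1f(e_1)+\tau_2f(e_2)$. Finally,
$f(\rho)=-f(0)=0$.
\end{proof}

Let $\CA=\C[t_1^{\pm1/2},t_2^{\pm1/2}]$, and write
$t^{\rho/2}=t_1^{\rho_1/2}t_2^{\rho_2/2}$ for $\rho\in\Z^2$. The matrices
\[
p=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
q=\begin{pmatrix}0&1\\1&0\end{pmatrix}
\]
satisfy $p^2=q^2=1$ and $pq=-qp$. We may therefore identify $\J$ with a space of
$2\times2$ matrices over $\CA$, in such a way that
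\[
x^\rho=p^{\rho_1}q^{\rho_2}\,t^{\rho/2}\quad(\rho\in S),\qquad
a\cdot b=\tfrac12(ab+ba).
\]

Next, identify $\C^2\ot\C^2$ with $\C^4$. In terms of the standard bases
$b_1,b_2$ and $\varepsilon_1,\dots,\varepsilon_4$, we set
\[
b_1\ot b_1=\varepsilon_1,\quad b_2\ot b_1=\varepsilon_3,\quad
b_1\ot b_2=-\ii\varepsilon_4,\quad b_2\ot b_2=-\ii\varepsilon_2 .
\]
With $p_1=\frac12(1+p)$ and $p_2=\frac12(1-p)$, the Kronecker products are
\begin{equation}\label{eq:dict}
\begin{gathered}
\begin{array}{c|ccc}
\ot&p_1&p_2&q\\ \hline
x_+&E_{13}&E_{42}&\ii(E_{12}-E_{43})\\
x_-&E_{31}&E_{24}&-\ii(E_{21}-E_{34})\\
\av&E_{11}-E_{33}&E_{44}-E_{22}&\ii(E_{14}+E_{23}-E_{41}-E_{32})
\end{array}\\[4pt]
1\ot pq=\ii(E_{14}+E_{23}+E_{41}+E_{32}).
\end{gathered}
\end{equation}
These ten matrices form a basis of $\fsp_4$. Hence
\begin{equation}\label{eq:sp4}
\fsp_4=(\fsl_2\ot1)\oplus(\fsl_2\ot p)\oplus(\fsl_2\ot q)\oplus\C(1\ot pq).
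\end{equation}

Put $D_j=t_j\,\partial/\partial t_j$ and $df=D_1(f)\mk_1+D_2(f)\mk_2$, and let
$\CK=(\CA\mk_1\oplus\CA\mk_2)/d\CA$. The toroidal Lie algebra over $\CA$ is
$\fT=\fsp_4(\CA)\oplus\CK$, where $\CK$ is central and
\[
[X,Y]_{\fT}=[X,Y]+\tr((dX)Y)\qquad(X,Y\in\fsp_4(\CA)).
\]
Here and below, a bracket of matrices without a subscript is their commutator.
Let $\gamma_j$ be the involution of $\fT$ induced by
$t_j^{1/2}\mapsto-t_j^{1/2}$. Conjugations by $1\ot p$ and $1\ot q$ are also
involutions of $\fT$, acting trivially on $\CK$. Put
\[
\omega=\Ad(1\ot q),\qquad \eta_1=\gamma_1\omega,\qquad
\eta_2=\gamma_2\Ad(1\ot p),
\]
and let $\fm$ be the subalgebra fixed by $\eta_1$ and $\eta_2$. The four summands
in \eqref{eq:sp4} are the joint eigenspaces of $\omega$ and $\Ad(1\ot p)$.
Writing $\CK_\rho$ for the span of $t^{\rho/2}\mk_1$ and $t^{\rho/2}\mk_2$, we
get
\begin{equation}\label{eq:m}
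\fm=(\fsl_2\ot\J)\ \oplus\bigoplus_{\rho\in S^\perp}\C(1\ot pq)\,t^{\rho/2}\
\oplus\bigoplus_{\rho\in S_0}\CK_\rho .
\end{equation}

\begin{prpt}\label{prop:psi}
There is a Lie isomorphism $\psi:\G\to\fm$ given by
\[
\psi(A\ot a)=A\ot a,\qquad
\psi\langle a,b\rangle=\tfrac14\,1\ot[a,b]+\tfrac12\tr((da)b).
\]
\end{prpt}

\begin{proof}
The commutator $[a,b]$ satisfies the relations \eqref{eq:cyc} in any associative
algebra. For $\tr((da)b)$, the left sides of \eqref{eq:cyc} are $d\tr(ab)$ and
$2\,d\tr((a\cdot b)c)$, because $\tr((a\cdot b)c)$ is symmetric in $a,b,c$. Both
vanish in $\CK$, so $\psi$ is well defined.

For $A,B\in\fsl_2$ we have $AB+BA=\tr(AB)1$, and so
\[
[A\ot a,B\ot b]_{\fT}=[A,B]\ot a\cdot b
+\tr(AB)\bigl(\tfrac12\,1\ot[a,b]+\tr((da)b)\bigr).
\]
This is \eqref{eq:br1}. Since $\tr A=0$, we also have
\[
[\psi\langle a,b\rangle,A\ot c]_{\fT}=\tfrac14A\ot[[a,b],c]=A\ot[L_a,L_b]c,
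\]
which is \eqref{eq:br2}. Thus $\psi$ preserves every bracket with one entry in
$\fsl_2\ot\J$. This subspace generates $\G$, so $\psi$ is a homomorphism by the
Jacobi identity.

Finally,
\begin{equation}\label{eq:psival}
\psi(\av(\rho))=(1\ot pq)\,t^{\rho/2}\ \ (\rho\in S^\perp),\qquad
\psi(C_j(\rho))=\tfrac12t^{\rho/2}\mk_j\ \ (\rho\in S_0).
\end{equation}
The only relation in $\CK_\rho$ is
$\rho_1t^{\rho/2}\mk_1+\rho_2t^{\rho/2}\mk_2=0$. Comparing Lemma \ref{lem:span}
with \eqref{eq:m}, we see that $\psi$ is a bijection onto $\fm$.
\end{proof}

In particular, the elements $C_j(\rho)$ are central.

\section{Twisted modules and Lie conformal algebras}

Here we fix notation and record some general facts. Only automorphisms $\sigma$
with $\sigma^2=1$ are needed. For $m\in\Z$ we write
$a^{(m)}=\frac12(a+(-1)^m\sigma a)$.

Let $\CC$ be a Lie conformal algebra, with derivation $\partial$ and products
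$a_kb$ ($k\in\N$). Let $\widetilde\CC$ be the quotient of
$\CC\ot\C[t_1^{\pm1/2}]$ by the image of $\partial\ot1+1\ot d/dt_1$, and let
$a(r)$ be the class of $a\ot t_1^r$. Thus $(\partial a)(r)=-r\,a(r-1)$. The space
$\widetilde\CC$ is a Lie algebra under
\begin{equation}\label{eq:modes}
[a(r),b(s)]=\sum_{k\ge0}\binom rk(a_kb)(r+s-k).
\end{equation}
The $a(r)$ with $r\in\Z$ span a subalgebra $\widehat\CC$. Conversely, a
$\C[\partial]$-module with sesquilinear products is a Lie conformal algebra as
soon as \eqref{eq:modes} makes $\widehat\CC$ a Lie algebra \cite{P}.

Let $V_{\widehat\CC}$ be the $\widehat\CC$-module generated by a vector $\vac$
with the relations $a(n)\vac=0$ for $n\ge0$. By \cite{P}, it is a vertex algebra
generated by $\CC\cong\CC(-1)\vac$, with $a_n=a(n)$. Its translation operator
$\mathcal D$ satisfies $[\mathcal D,a(n)]=-n\,a(n-1)$. Automorphisms and gradings
of $\CC$ extend to $V_{\widehat\CC}$, the degree of $a(r)$ being $\deg a-r-1$.

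For an involution $\sigma$ of $\CC$, the twisted algebra $\widehat\CC[\sigma]$ is
the subalgebra of $\widetilde\CC$ fixed by $a(r)\mapsto(-1)^{2r}(\sigma a)(r)$.
It is spanned by the coefficients of the series
\[
a^\sigma(z)=\sum_{m\in\Z}a[m]\,z^{-m/2-1},\qquad a[m]:=a^{(m)}(m/2).
\]
A $\widehat\CC[\sigma]$-module $W$ is \emph{restricted} if, for each $a\in\CC$
and $w\in W$, one has $a[m]w=0$ for $m\gg0$.

\begin{definition}
Let $\sigma$ be an automorphism of a vertex algebra $V$ with $\sigma^2=1$. A
\emph{$\sigma$-twisted $V$-module} is a space $W$ with a linear map
\[
V\to\Hom(W,W((z^{1/2}))),\qquad
v\mapsto Y_W(v,z)=\sum_{r\in\frac12\Z}v_rz^{-r-1},
\]
such that $Y_W(\vac,z)=\mathrm{id}$ and the following holds. If
$\sigma u=(-1)^ju$, then $u_r=0$ for $r\notin\frac j2+\Z$, and
\begin{equation}\label{eq:jacobi}
\sum_{k\ge0}\binom rk(u_{n+k}v)_{r+s-k}
=\sum_{k\ge0}(-1)^k\binom nk
\bigl(u_{r+n-k}v_{s+k}-(-1)^nv_{s+n-k}u_{r+k}\bigr)
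\end{equation}
for all $v\in V$, $r\in\frac j2+\Z$, $s\in\frac12\Z$ and $n\in\Z$. This is the
twisted Jacobi identity in components. If $V$ is $\Z$-graded, we call $W$
\emph{$\frac12\Z$-graded} when it has a $\frac12\Z$-grading for which $v_r$ has
degree $\deg v-r-1$ for every homogeneous $v$.
\end{definition}

We quote the following general theorem from \cite{Li,KW}.

\begin{thm}\label{thm:Li}
Let $\sigma$ be an involution of a Lie conformal algebra $\CC$, and let $W$ be a
vector space. The rule $Y_W(a,z)=a^\sigma(z)$ \textup{(}$a\in\CC$\textup{)} is a
bijection between restricted $\widehat\CC[\sigma]$-module structures on $W$ and
$\sigma$-twisted $V_{\widehat\CC}$-module structures on $W$.
\end{thm}

We also need three standard consequences of \eqref{eq:jacobi}.

\begin{lem}\label{lem:tw}
Let $W$ be a $\sigma$-twisted $V$-module.
\begin{enumerate}
\item[(a)] If $Y_W(v,z)=0$, then $Y_W(u_nv,z)=0$ for all $u\in V$ and $n\in\Z$.
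\item[(b)] Submodules and homomorphisms can be tested on the modes of a
generating set of $\sigma$-eigenvectors. If these generators are homogeneous, so
can the degree condition on a $\frac12\Z$-grading of $W$.
\item[(c)] If $u_nu=(\sigma u)_nu=0$ for all $n\ge0$, then
$Y_W((u_{-1})^N\vac,z)=Y_W(u,z)^N$ for all $N\in\N$.
\end{enumerate}
\end{lem}

\begin{proof}
Identity \eqref{eq:jacobi} expresses each mode of $u_nv$ through modes of the
$u_{n+k}v$ with $k\ge1$ and products of a mode of $u$ with a mode of $v$. All its
terms have the same expected degree. Since $u_nv=0$ for $n\gg0$, parts (a) and
(b) follow by descending induction on $n$.

For (c), put $v=(u_{-1})^{N-1}\vac$. For $j=0,1$ and $n\ge0$, the operator
$(u^{(j)})_n$ on $V$ commutes with $u_{-1}$ and kills $\vac$, so it kills $v$.
Apply \eqref{eq:jacobi} to $u^{(j)}$ and $v$. For $n=0$ it says that their modes
on $W$ commute. For $n=-1$ it then says that
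$Y_W((u^{(j)})_{-1}v,z)=Y_W(u^{(j)},z)Y_W(v,z)$. Sum over $j$ and use induction
on $N$.
\end{proof}

\section{Restricted $\G$-modules as twisted modules}

We now introduce $\Cg$ and $\sigma$, straighten $\sigma$ by a spectral flow, and
deduce the first main theorem.

Let $\CB=\C[t_2^{\pm1}]$. Let $\Cg$ be the $\C[\partial]$-module generated by the
vector space $\fsp_4(\CB)\oplus\CB\mk_1\oplus\CB\mk_2$, subject to
\[
\partial(f\mk_1)=D_2(f)\mk_2\qquad(f\in\CB).
\]
Declare $\CB\mk_1\oplus\CB\mk_2$ to be central, and for $X,Y\in\fsp_4(\CB)$ put
\[
X_0Y=[X,Y]+\tr(D_2(X)Y)\mk_2,\qquad X_1Y=\tr(XY)\mk_1,\qquad
X_kY=0\quad(k\ge2).
\]
Eliminating $t_2^s\mk_2=\frac1s\partial(t_2^s\mk_1)$ for $s\ne0$ gives the form
used in \cite{CDW}:
\[
\Cg=(\C[\partial]\ot\g)\oplus\C\mk_1,\qquad
\g=\fsp_4(\CB)\oplus\C\mk_2\oplus\bigoplus_{s\ne0}\C t_2^s\mk_1 .
\]
We grade $\Cg$ by giving degree $0$ to $\CB\mk_1$, and degree $1$ to
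$\fsp_4(\CB)$, $\CB\mk_2$ and $\partial$.

For $X\in\fsp_4(\CB)$, $f\in\CB$ and $r\in\frac12\Z$, make the identifications
\begin{equation}\label{eq:ident}
X(r)=t_1^rX,\qquad(f\mk_2)(r)=t_1^rf\mk_2,\qquad
(f\mk_1)(r)=t_1^{r+1}f\mk_1 .
\end{equation}
Besides linearity, the only relations among the left sides are
$-r(f\mk_1)(r-1)=(D_2(f)\mk_2)(r)$, and these become $d(t_1^rf)=0$. The bracket
\eqref{eq:modes} becomes that of $\fT$. Hence $\Cg$ is a Lie conformal algebra,
and $\widetilde{\Cg}$ is the subalgebra of $\fT$ fixed by $\gamma_2$.

The map $\sigma$ of \cite{CDW} is the $\C[\partial]$-linear involution of $\Cg$
which, for $f\in\CB$, fixes $f\mk_1$, $f\mk_2$, $(E_{12}-E_{43})f$ and
$(E_{21}-E_{34})f$, and exchanges
\begin{equation}\label{eq:sigma}
\begin{gathered}
E_{13}f\leftrightarrow E_{42}t_2f,\qquad
E_{24}f\leftrightarrow E_{31}t_2f,\\
(E_{14}+E_{23})f\leftrightarrow-(E_{41}+E_{32})t_2f,\qquad
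(E_{11}-E_{33})f\leftrightarrow(E_{44}-E_{22})f+f\mk_2 .
\end{gathered}
\end{equation}

Let $h\in\fsp_4$ be a diagonal matrix such that $\ad h$ has eigenvalues in
$\frac12\Z$. The \emph{spectral flow} $\theta_h$ is the linear map of $\fT$ which
fixes $\CK$ pointwise and is given on $\fsp_4(\CA)$ by
\[
\theta_h(X)=t_2^{\ad h}X+\tr(hX)\mk_2 .
\]

\begin{lem}\label{lem:flow}
The map $\theta_h$ is an automorphism of $\fT$. One has
$\theta_h\theta_{h'}=\theta_{h+h'}$ and $\omega\theta_h=\theta_{\omega(h)}\omega$.
If $\ad h$ has integer eigenvalues, the same formula defines a graded
automorphism of $\Cg$.
\end{lem}

\begin{proof}
The map $X\mapsto X'=t_2^{\ad h}X$ is conjugation by the diagonal matrix
$t_2^{h}$. It preserves commutators and the trace form, commutes with $D_1$, and
satisfies $D_2(X')=(D_2(X)+[h,X])'$. Therefore
\[
\tr(D_2(X')Y')=\tr(D_2(X)Y)+\tr(h[X,Y]).
\]
It follows that $\theta_h$ preserves $[X,Y]_{\fT}$. In the integral case it
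preserves $X_0Y$ and $X_1Y$ for the same reason. The two composition rules are
immediate from the definition.
\end{proof}

From now on we fix
\[
h=\tfrac12(E_{22}-E_{44}),\qquad\theta=\theta_h,\qquad
H=h-\omega(h)=\tfrac12\diag(1,1,-1,-1).
\]

\begin{lem}\label{lem:conj}
The map $\sigma$ is the graded automorphism $\omega\theta_H$ of $\Cg$. As
automorphisms of $\fT$,
\[
\omega\theta_H=\theta^{-1}\omega\,\theta,\qquad
\gamma_2=\theta^{-1}\eta_2\,\theta .
\]
\end{lem}

\begin{proof}
The operator $\ad H$ acts by $1$ on $E_{13}$, $E_{24}$ and $E_{14}+E_{23}$, by
$-1$ on their transposes, and by $0$ on the block diagonal matrices. Also
$\tr(H(E_{11}-E_{33}))=\tr(H(E_{22}-E_{44}))=1$. In \eqref{eq:dict}, $\omega$
exchanges the first two columns, fixes the third, and negates $1\ot pq$. Thus
$\omega\theta_H$ is the map $\sigma$ of \eqref{eq:sigma}.

By Lemma \ref{lem:flow},
$\theta_{-h}\,\omega\,\theta_h=\omega\,\theta_{h-\omega(h)}=\omega\theta_H$.
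Finally, $\theta$ multiplies a $\nu$-eigenvector of $\ad h$ by $t_2^\nu$, and
this changes its sign under $\gamma_2$ by $(-1)^{2\nu}$. Since
$1\ot p=\diag(1,-1,1,-1)=\exp(2\pi\ii h)$, conjugation by $1\ot p$ contributes
the same sign. The central term of $\theta$ occurs only for $\nu=0$. Hence
$\eta_2\theta=\theta\gamma_2$.
\end{proof}

\begin{prpt}\label{prop:phi}
The map $\varphi=\theta^{-1}\psi$ is a Lie isomorphism from $\G$ onto
$\hCg[\sigma]$. For $m,n\in\Z$, its values are
\begin{equation}\label{eq:phi}
\begin{aligned}
x_+(m,2n)&\mapsto2(E_{13}t_2^n)[m],\\
x_-(m,2n)&\mapsto2(E_{31}t_2^n)[m],\\
\av(m,2n)&\mapsto2((E_{11}-E_{33})t_2^n)[m],\\
x_+(m,2n+1)&\mapsto\ii((E_{12}-E_{43})t_2^{n+1})[m],\\
x_-(m,2n+1)&\mapsto-\ii((E_{21}-E_{34})t_2^n)[m],\\
\av(m,2n+1)&\mapsto2\ii((E_{14}+E_{23})t_2^n)[m],\\
C_1(m,2n)&\mapsto\tfrac12(t_2^n\mk_1)[m-2],\qquad
C_2(m,2n)\mapsto\tfrac12(t_2^n\mk_2)[m].
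\end{aligned}
\end{equation}
In particular, $\varphi$ is the map of \cite[Proposition 4.3]{CDW}.
\end{prpt}

\begin{proof}
Under \eqref{eq:ident}, $\hCg[\sigma]$ is the subalgebra of $\fT$ fixed by
$\gamma_1\omega\theta_H$ and $\gamma_2$. As $\theta$ commutes with $\gamma_1$,
Lemma \ref{lem:conj} shows that these involutions are $\theta^{-1}\eta_1\theta$
and $\theta^{-1}\eta_2\theta$. Hence $\hCg[\sigma]=\theta^{-1}(\fm)$, and the
first assertion follows from Proposition \ref{prop:psi}.

It remains to read off the values. For $a\in\fsp_4(\CB)$, Lemma \ref{lem:conj}
gives
\[
\theta(a[m])=\tfrac12\bigl(1+(-1)^m\omega\bigr)\theta(a)\,t_1^{m/2}.
\]
Take for $a$ the matrices in the first six lines of \eqref{eq:phi}, with their
scalar factors. By \eqref{eq:dict}, $\theta(a)$ is respectively
\[
2A\ot p_1\,t_2^n\ \ (A=x_+,x_-,\av),\qquad
x_\pm\ot q\,t_2^{n+1/2},\qquad
(\av\ot q+1\ot pq)\,t_2^{n+1/2}.
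\]
Since $p_1+(-1)^mp_2=p^m$, in each line $\theta(a[m])$ is the image under $\psi$
of the left side. The last line follows from \eqref{eq:psival} and
\eqref{eq:ident}.
\end{proof}

For $\ell\in\C$, let $\Vl$ be the quotient of $V_{\hCg}$ by the submodule
generated by $\mk_1-\ell\vac$. This vector has degree $0$, is fixed by $\sigma$
and is killed by $\mathcal D$. Hence $\Vl$ is an $\N$-graded vertex algebra on
which $\sigma$ acts.

\begin{definition}
A $\G$-module $W$ has \emph{level $\ell$} if $2C_1$ acts by $\ell$. It is
\emph{restricted} if, for each $w\in W$ and $n\in\Z$, one has $\G_{(m,n)}w=0$ for
$m\gg0$.
\end{definition}

For $a\in\g$, put $\overline a^\sigma(z)=\sum_{m\in\Z}\varphi^{-1}(a[m])z^{-m/2-1}$.
We arrive at \cite[Theorem 4.6]{CDW}.

\begin{thm}\label{thm:main1}
Let $\ell\in\C$. The rule $Y_W(a,z)=\overline a^\sigma(z)$
\textup{(}$a\in\g$\textup{)} is an isomorphism between the category of restricted
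$\G$-modules of level $\ell$ and the category of $\sigma$-twisted $\Vl$-modules.
After halving degrees, it matches $\Z$-graded $\G$-modules with
$\frac12\Z$-graded twisted modules.
\end{thm}

\begin{proof}
Use $\varphi$ to identify $\G$-modules with $\hCg[\sigma]$-modules. The elements
of $\Cg$ that occur in \eqref{eq:phi} generate $\Cg$ under $\sigma$ and
$\partial$. Moreover, $(\sigma a)[m]=(-1)^ma[m]$ and
$(\partial a)[m]=-\frac m2a[m-2]$. So the two meanings of ``restricted'' agree,
and by Theorem \ref{thm:Li} the restricted $\G$-modules are the $\sigma$-twisted
$V_{\hCg}$-modules.

On such a module, $Y_W(\mk_1,z)=\mk_1(-1)=\varphi(2C_1)$. By Lemma
\ref{lem:tw}(a), it factors through $\Vl$ exactly when its level is $\ell$.
Finally, $\varphi$ sends elements of degree $-m$ to elements of degree $-m/2$.
The assertions on morphisms and gradings now follow from Lemma \ref{lem:tw}(b).
\end{proof}

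\section{Integrable modules and irreducible graded twisted modules}

In this last section $\ell\in\N$. We construct $\Ll$, describe its twisted
modules, and classify the irreducible $\frac12\N$-graded ones.

Let $\mathcal E\subset\Cg$ consist of the following elements $e$, for all
$n\in\Z$:
\[
\begin{array}{ll}
E_{13}t_2^n,\ \ E_{31}t_2^n,\ \ E_{24}t_2^n,\ \ E_{42}t_2^n,
&\text{for which we put }c(e)=1;\\[3pt]
(E_{12}-E_{43})t_2^n,\ \ (E_{21}-E_{34})t_2^n,
&\text{for which we put }c(e)=2.
\end{array}
\]
Let $\Jl$ be the $\hCg$-submodule of $\Vl$ generated by the vectors
$e(-1)^{c(e)\ell+1}\vac$ with $e\in\mathcal E$.

\begin{lem}\label{lem:ideal}
$\Jl$ is a graded ideal of the vertex algebra $\Vl$, and it is stable under
$\sigma$.
\end{lem}

\begin{proof}
The generators are homogeneous and are permuted by $\sigma$. A submodule is a
left ideal, and by skew-symmetry a $\mathcal D$-stable left ideal is an ideal.
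Since $[\mathcal D,\hCg]\subset\hCg$, it suffices to show that
$\mathcal Du\in\U(\hCg)u$ for $u=e(-1)^N\vac$, $e\in\mathcal E$ and $N\ge1$.

Write $e=Xt_2^n$, and put $f=X^{\mathsf T}t_2^{-n}$ and $g=e_0f$. Then
\[
[e(-1),f(0)]=g(-1),\qquad[g(-1),e(-1)]=2e(-2),\qquad[e(-2),e(-1)]=0 .
\]
We have $\mathcal Du=Ne(-2)e(-1)^{N-1}\vac$. With $y=e(-1)^Ng(-1)\vac$, these
relations give
\[
g(-1)u=y+2\mathcal Du,\qquad f(0)e(-1)u=-(N+1)(y+\mathcal Du).
\]
Eliminating $y$ proves the claim.
\end{proof}

Thus $\Ll=\Vl/\Jl$ is an $\N$-graded vertex algebra on which $\sigma$ acts.
A $\G$-module is called \emph{integrable} if every $x_\pm(\rho)$ acts locally
nilpotently. We use the classical integrability criterion for the affine algebra
$\widehat{\fsl_2}=(\fsl_2\ot\C[t^{\pm1}])\oplus\C K$; see \cite[Section 6.6]{LL}
and \cite[Section 3]{DLM}.

\begin{prpt}\label{prop:aff}
Let $W$ be a restricted $\widehat{\fsl_2}$-module on which $K$ acts by $k\in\N$.
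All the $x_\pm\ot t^m$ act locally nilpotently on $W$ if and only if
$\bigl(\sum_m(x_\pm\ot t^m)z^{-m-1}\bigr)^{k+1}=0$ on $W$ for both signs.
\end{prpt}

The next theorem contains \cite[Theorem 5.4]{CDW}.

\begin{thm}\label{thm:main2}
Let $\ell\in\N$. Under the correspondence of Theorem \ref{thm:main1}, the
$\sigma$-twisted $\Ll$-modules are the integrable restricted $\G$-modules of
level $\ell$. The same holds for graded modules.
\end{thm}

\begin{proof}
Let $W$ be a restricted $\G$-module of level $\ell$. For $e\in\mathcal E$, all
matrix products of two factors from $\{e,\sigma e\}$ are zero. Hence
$e_ke=(\sigma e)_ke=0$ for $k\ge0$. By Lemma \ref{lem:tw}(a) and (c), $W$ factors
through $\Ll$ if and only if $Y_W(e,z)^{c(e)\ell+1}=0$ for all $e\in\mathcal E$.

Replacing $e$ by $\sigma e$ only changes the sign of $z^{1/2}$. Put $c_n=1$ for
even $n$ and $c_n=2$ for odd $n$. By \eqref{eq:sigma} and \eqref{eq:phi}, the
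condition above is equivalent to
\begin{equation}\label{eq:nil}
\Bigl(\sum_{m\in\Z}x_\pm(m,n)z^{-m/2-1}\Bigr)^{c_n\ell+1}=0
\quad\text{on $W$, for all $n\in\Z$.}
\end{equation}
Note that $(m,n)\in S$ exactly when $c_n$ divides $m$. By \eqref{eq:br1} and
Lemma \ref{lem:span}, for each $n$ there is a homomorphism
$\widehat{\fsl_2}\to\G$ with
\begin{gather*}
x_\pm\ot t^m\mapsto x_\pm(c_nm,\pm n),\qquad K\mapsto2c_nC_1,\\
\av\ot t^m\mapsto\av(c_nm,0)+2nC_2(c_nm,0).
\end{gather*}
It makes $W$ a restricted module of level $c_n\ell$. So by Proposition
\ref{prop:aff}, condition \eqref{eq:nil} holds if and only if $W$ is integrable.
\end{proof}

We turn to the classification. Let $\G^\pm$ be the span of the $x_\pm(0,n)$ and
of the components $\G_{(m,n)}$ with $\pm m>0$. Let $\CH$ be the span of $C_2$ and
of the elements
\[
h_n=\av(0,n),\qquad h'_n=2C_1(0,2n)-\av(0,2n)\qquad(n\in\Z).
\]
Then $\G=\G^-\oplus\CH\oplus\G^+$ and $[\CH,\CH]=\C C_2$.

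For $\ell\ge1$, let $P_\ell$ be the set of triples
$\trip\in\N^r\times\N^r\times(\C^\times)^r$, with $r\ge1$, such that the $c_k$
are distinct, each $\lambda_k+\mu_k$ is positive, and
$\sum_k(\lambda_k+\mu_k)=\ell$. Such a triple defines a character $\chi$ of $\CH$
by
\begin{equation}\label{eq:chi}
\chi(C_2)=0,\qquad\chi(h_n)=\sum_k\lambda_kc_k^n,\qquad
\chi(h'_n)=\sum_k\mu_kc_k^n .
\end{equation}
Extend $\chi$ by zero on $\G^+$ and induce to $\G$. The induced module is
$\N$-graded. Its proper graded submodules are sums of homogeneous
$h_0$-eigenspaces and do not contain the generator, so it has a unique
irreducible graded quotient $L\trip$. Chang and Tan \cite{CT} showed that
$L\trip$ is integrable; we do not use this below. What we need is the following
fact about loop algebras.

\begin{prpt}\label{prop:CP}
Let $M$ be an $\fsl_2\ot\C[t^{\pm1}]$-module on which all the $x_\pm\ot t^n$ act
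locally nilpotently. Suppose that $0\ne v\in M$ satisfies $(x_+\ot t^n)v=0$ and
$(\av\ot t^n)v=\chi_nv$ for all $n\in\Z$, where $\chi_n\in\C$. Then there are
$N\in\N$ and $\beta_1,\dots,\beta_N\in\C^\times$ with $\chi_n=\sum_j\beta_j^n$
for all $n\in\Z$.
\end{prpt}

This is \cite[Proposition 1.1(i),(iv),(v)]{CP}, applied to $M\ot\C[t^{\pm1}]$.
Those statements give $N=\chi_0$ and
$\exp(-\sum_{k\ge1}\chi_{\pm k}u^k/k)=\prod_{j=1}^N(1-\beta_j^{\pm1}u)$.

The last theorem is \cite[Theorem 5.6]{CDW}. In it, ``irreducible'' may be read
in the weaker sense that there is no nonzero proper graded submodule.

\begin{thm}\label{thm:main3}
Let $\ell\ge1$, and let $W$ be an irreducible $\frac12\N$-graded $\sigma$-twisted
$\Ll$-module. Then $W\cong L\trip$ for some $\trip\in P_\ell$, and this triple is
determined up to a permutation of the indices.
\end{thm}

\begin{proof}
By Theorem \ref{thm:main2}, $W$ is an irreducible $\N$-graded integrable
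restricted $\G$-module of level $\ell$. Shift the grading so that $W_{(0)}\ne0$.
The $x_+(m,0)$ commute with each other, and they kill $W_{(0)}$ when $m>0$.
Hence the coefficient of $z^{-\ell-1}$ in \eqref{eq:nil} gives
$x_+(0,0)^{\ell+1}W_{(0)}=0$. As a module for $\fsl_2\ot x^0$, the space
$W_{(0)}$ is therefore a sum of finite-dimensional modules with highest weights
at most $\ell$.

Let $N$ be the largest eigenvalue of $h_0$ on $W_{(0)}$, and let
$U\subset W_{(0)}$ be its eigenspace. Then $\G^+U=0$. Each nonzero $w\in U$
generates $W$, so the PBW theorem gives $U=\U(\CH)w$. Thus $U$ is an irreducible
$\CH$-module of at most countable dimension. By Schur's lemma, $C_2$ acts on it
by a scalar $\kappa$. For every $n\in\Z$, the elements $x_+(0,n)$, $x_-(0,-n)$
and $h_0+2nC_2$ form an $\fsl_2$-triple, so integrability gives
$N+2n\kappa\in\N$. This forces $\kappa=0$, and hence $C_2W=0$. Now $\CH$ acts on
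$U$ by commuting operators. By Schur's lemma again, $U=\C v$, and $\CH$ acts on
$v$ by a character $\chi$.

By \eqref{eq:br1} and Lemma \ref{lem:span}, the loop algebra
$\fsl_2\ot\C[t^{\pm1}]$ acts on $W$ in two ways, with
$(x_+\ot t^n,\,x_-\ot t^n,\,\av\ot t^n)$ acting as
\[
\bigl(x_+(0,n),\,x_-(0,n),\,h_n\bigr)\qquad\text{or as}\qquad
\bigl(x_-(1,2n),\,x_+(-1,2n),\,h'_n\bigr).
\]
Proposition \ref{prop:CP} applies to $v$ for both actions, and yields two finite
multisets in $\C^\times$. Let $c_1,\dots,c_r$ be the distinct numbers that occur
in them, and let $\lambda_k$ and $\mu_k$ be the two multiplicities of $c_k$. Then
$\chi$ is given by \eqref{eq:chi}, and
$\sum_k(\lambda_k+\mu_k)=\chi(2C_1)=\ell$. Therefore $\trip\in P_\ell$ and
$W\cong L\trip$.

For uniqueness, consider the space of vectors in $W$ killed by $\G^+$. It is
spanned by homogeneous eigenvectors of $h_0$. Each of them generates $W$, so by
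the PBW theorem it lies in $U$. This space is thus $\C v$, and $\chi$ depends
only on the isomorphism class of $W$. The functions $n\mapsto c^n$
($c\in\C^\times$) are linearly independent, so $\chi$ determines the triple up to
a permutation.
\end{proof}

\begin{thebibliography}{AABGP}

\bibitem[AABGP]{AABGP} B. Allison, S. Azam, S. Berman, Y. Gao and A. Pianzola,
\emph{Extended affine Lie algebras and their root systems},
Mem. Amer. Math. Soc. \textbf{126} (1997), no.~603.

\bibitem[BL]{BL} Y. Billig and M. Lau,
\emph{Irreducible modules for extended affine Lie algebras},
J. Algebra \textbf{327} (2011), 208--235; arXiv:1002.2262.

\bibitem[CT]{CT} X. Chang and S. Tan,
\emph{A class of irreducible integrable modules for the extended baby TKK
algebra}, Pacific J. Math. \textbf{252} (2011), no.~2, 293--312.

\bibitem[CP]{CP} V. Chari and A. Pressley,
\emph{Weyl modules for classical and quantum affine algebras},
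Represent. Theory \textbf{5} (2001), 191--223; arXiv:math/0004174.

\bibitem[CDW]{CDW} F. Chen, L. Ding and Q. Wang,
\emph{Vertex algebras and TKK algebras}, arXiv:2307.00707.

\bibitem[DLM]{DLM} C. Dong, H. Li and G. Mason,
\emph{Regularity of rational vertex operator algebras},
Adv. Math. \textbf{132} (1997), 148--166.

\bibitem[FZ]{FZ} I. Frenkel and Y. Zhu,
\emph{Vertex operator algebras associated to representations of affine and
Virasoro algebras}, Duke Math. J. \textbf{66} (1992), 123--168.

\bibitem[J]{J} N. Jacobson,
\emph{Structure and representations of Jordan algebras},
Amer. Math. Soc. Colloq. Publ. \textbf{39}, 1968.

\bibitem[K]{K} V. Kac,
\emph{Infinite dimensional Lie algebras}, 3rd ed., Cambridge Univ. Press, 1990.

\bibitem[KW]{KW} V. Kac and M. Wakimoto,
\emph{Quantum reduction in the twisted case},
Progr. Math. \textbf{237}, Birkh\"auser, 2005, 89--131.

\bibitem[LL]{LL} J. Lepowsky and H. Li,
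\emph{Introduction to vertex operator algebras and their representations},
Progr. Math. \textbf{227}, Birkh\"auser, 2004.

\bibitem[Li]{Li} H. Li,
\emph{Local systems of twisted vertex operators, vertex operator superalgebras
and twisted modules}, Contemp. Math. \textbf{193} (1996), 203--236.

\bibitem[MRY]{MRY} R. Moody, S. Eswara Rao and T. Yokonuma,
\emph{Toroidal Lie algebras and vertex representations},
Geom. Dedicata \textbf{35} (1990), 283--307.

\bibitem[P]{P} M. Primc,
\emph{Vertex algebras generated by Lie algebras},
J. Pure Appl. Algebra \textbf{135} (1999), 253--293.

\bibitem[T]{T} S. Tan,
\emph{TKK algebras and vertex operator representations},
J. Algebra \textbf{211} (1999), 298--342.

\end{thebibliography}
\end{document}
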